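\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\ov[1]{\overline{#1}}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\PSL{PSL}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Tr{Tr}

\title{Polynomials with Galois group $\SL_2(\F_{2^n})$ or $\PSL_2(\F_{\ell^n})$\\ for many exponents $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Fix a prime power $q$, for instance $q=16$. We prove that for all large $X$ there are at least $X^{0.37}$ integers $k\le X$ such that $\PSL_2(\F_{q^k})$ is a Galois group over $\Q$. The generalised Riemann hypothesis raises this to $X^{1/2-o(1)}$. We also prove that, for any prime $r$, at least $X^{1/5-o(1)}$ of these $k$ are prime to $r$. In particular, $\SL_2(\F_{2^n})$ is a Galois group over $\Q$ for infinitely many odd $n$, and so is $\PSL_2(\F_{\ell^n})$ for each prime $\ell$. The fields come from modular forms, and no machine computation is needed.
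\end{abstract}

\section{Introduction}

Bosman \cite{Bo1} used a modular form modulo $2$ to find a polynomial of degree $17$ with Galois group $\SL_2(\F_{16})=\PSL_2(\F_{16})$. Its splitting field ramifies only at $2$ and at one other prime, namely $137$. One expects every group $\PSL_2(\F_{\ell^n})$ to be a Galois group over $\Q$. We study this for a fixed prime $\ell$, where the difficulty is to control the exponent $n$.

Small exponents can be treated by computation. Extending work of Mestre (see \cite[p.~53]{Se}), Wiese verified that $\SL_2(\F_{2^n})$ occurs for $n\le77$ (see \cite[\S1]{Wi}), and further explicit polynomials are given in \cite{Bo2}. Zywina \cite{Zy1} settled $n=1$ for all $\ell$, and Dieulefait and Wiese \cite{DiWi} obtain each given $n$ for a set of primes $\ell$ of positive density. The result closest to ours is Wiese's theorem \cite{Wi} that for each $\ell$ infinitely many $n$ occur. Dieulefait \cite{Di} gave another proof for $\ell\ge5$, and Khare, Larsen and Savin \cite{KLS} extended the method to symplectic groups, with an exponent divisible by any given integer. These arguments force divisors of the exponent but do not exclude any. The exponents produced in \cite{Wi} are all even, and their number is not estimated there.

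For a power $q$ of a prime $\ell$, let $K(q)$ be the set of integers $k\ge1$ with the following property: some polynomial in $\Q[x]$ of degree $q^k+1$ has Galois group $\PSL_2(\F_{q^k})$, acting on the roots as on $\PP^1(\F_{q^k})$, and its splitting field is unramified at all primes except possibly $2$, $\ell$ and one more.

\begin{theorem}\label{main}
Let $q$ be a prime power, let $r$ be a prime and let $\epsilon>0$. For all sufficiently large $X$ the following hold.
\begin{itemize}
\item[(a)] At least $X^{1/5-\epsilon}$ elements of $K(q)\cap[1,X]$ are prime to $r$.
\item[(b)] The set $K(q)\cap[1,X]$ has at least $X^{0.37}$ elements.
\item[(c)] Under GRH, the bounds in (a) and (b) can be replaced by $X^{1/3-\epsilon}$ and $X^{1/2-\epsilon}$ respectively.
\end{itemize}
\end{theorem}

\noindent
Here GRH is the Riemann hypothesis for Dedekind zeta functions. A proof of it has very recently been announced, as reported in \cite{Fair}. Granting that proof, part (c) is unconditional; parts (a) and (b) do not depend on it.

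Part (a) shows that the elements of $K(q)$ have greatest common divisor $1$, for every $q$. Applied to $q=\ell^{r^a}$, it shows that $\PSL_2(\F_{\ell^n})$ is a Galois group over $\Q$ for infinitely many $n$ of any prescribed $r$-adic valuation $a\ge0$. The statement that one would really like, $1\in K(q)$ for all $q$, is not proved here, and we do not compute the coefficients of any polynomial.

The idea is to exhibit a set of newforms that we can count exactly, that is permuted by a twisted Frobenius automorphism of the coefficients, and whose members all have a projective residual image of the form $\PSL_2$. The length of a cycle then limits the field of definition. Several ingredients are borrowed. The auxiliary prime is modelled on the good-dihedral primes of Khare and Wintenberger \cite{KhWi}, as in \cite{Wi}. That ramification forces real cyclotomic numbers into the coefficient field is also the basis of \cite{Di,Wi}. Forms of weight $3$ were used by Zywina \cite{Zy2} to obtain $\PSL_2$ rather than $\PGL_2$. Our treatment of multiplicative orders modulo shifted primes follows Kurlberg and Pomerance \cite{KuPo}.

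The newforms are constructed and counted in section \ref{secforms}. Section \ref{secgroup} determines their residual images. In section \ref{secexp} we study the exponents and prove theorem \ref{main}.

\section{Construction of the modular forms}\label{secforms}

We fix an isomorphism $\C\cong\ov\Q_\ell$. Let $G_v\supset I_v$ be a decomposition group and its inertia group at a prime $v$, inside $G_\Q=\Gal(\ov\Q/\Q)$, and let $\chi$ be the $\ell$-adic cyclotomic character. A newform $f$ of weight $w\ge2$ and character $\varepsilon$ has a Galois representation $\rho_f:G_\Q\to\GL_2(\ov\Q_\ell)$ of determinant $\varepsilon\chi^{w-1}$, unramified outside $\ell$ and the level. We write $\ov\rho_f$ for the reduction of a stable lattice. For our forms it will be irreducible, so the choice of lattice does not matter.

\subsection{The parameters}

Write $q=\ell^n$. If $\ell=2$, put $b=q$. If $\ell$ is odd, let $b=\pm q$ with the sign chosen so that $b\equiv1\bmod4$. Let $m_0$ be the largest divisor of $b-1$ that is prime to $6$. For $s\in\{2,3\}$ different from $\ell$ we have $v_s(q^2-1)=v_s(\ell^2-1)+v_s(n)$, so $m_0\ge(q-1)/(\ell^2n)$.

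Clearly $t\,K(q^t)\subset K(q)$. In proving theorem \ref{main} we may therefore replace $q$ by $q^t$ for a fixed large prime $t\ne r$. (We will obtain (b) with an exponent slightly above $0.37$, so the factor $t$ does no harm.) From now on we assume
\begin{equation}\label{large}
m_0>\max(5,\sqrt q+1).
\end{equation}

Call a pair $(m,p)$ \emph{admissible} if $m$ is a positive multiple of $m_0$ prime to $6\ell$, and $p\ne\ell$ is a prime with
$$
p\equiv-1\bmod m\qquad\text{and}\qquad
p\equiv\begin{cases}1\bmod 24&\text{if $\ell=2$,}\\ 3\bmod 8&\text{if $\ell$ is odd.}\end{cases}
$$
Fix such a pair. Let $j$ be the order of $b$ modulo $m$ and put $Q=q^j$. Put also
$$
(M,D)=\begin{cases}\big(m,\ (p-1)/24\big)&\text{if $\ell=2$,}\\ \big(4m,\ (p-1)/2\big)&\text{if $\ell$ is odd.}\end{cases}
$$
Then $M$ divides $p+1$ and is prime to $\ell$.

\begin{lemma}\label{field}
We have $Q\equiv\pm1\bmod M$. If $\zeta\in\ov\F_\ell^{\,*}$ has order $m$, then $\F_\ell(\zeta+\zeta^{-1})=\F_Q$.
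\end{lemma}

\begin{proof}
The first claim holds because $b^j\equiv1\bmod M$. The degree of $\zeta+\zeta^{-1}$ over $\F_\ell$ is the order of $\ell$ in $(\Z/m\Z)^*/\{\pm1\}$. The order of $\ell$ in $(\Z/m_0\Z)^*/\{\pm1\}$ divides $n$, and by (\ref{large}) it exceeds $n/2$, so it equals $n$. Hence the degree is $ni$, where $i\ge1$ is minimal with $b^i\equiv\pm1\bmod m$. Since $b\equiv1\bmod m_0$, the sign is $+$, and so $i=j$.
\end{proof}

\subsection{A representation of $G_2$}

For odd $\ell$ we will prescribe $\rho_f$ on $G_2$, using the tetrahedral representation studied by Weil \cite{We}. We view characters of $G_2$ as characters of $\Q_2^*$.

\begin{lemma}\label{tetra}
There is a continuous representation $\xi:G_2\to\GL_2(\C)$ with projective image $A_4$ and conductor $2^5$, such that $\det\xi(2)=1$ and $\det\xi(-1)=-1$.
\end{lemma}

\begin{proof}
Let $F$ be the unramified cubic extension of $\Q_2$. The $\Gal(F/\Q_2)$-module $F^*/F^{*2}$ has dimension $5$ over $\F_2$. It is the direct sum of its invariants $\Q_2^*/\Q_2^{*2}$ and an irreducible plane $\{1,a,a',aa'\}$. So $L=F(\sqrt a,\sqrt{a'})$ is an $A_4$-extension of $\Q_2$. An embedding $A_4\subset\PGL_2(\C)$ gives a primitive projective representation of $G_2$.

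A primitive projective representation of degree $2$ of a dyadic field has liftings to $\GL_2(\C)$, and their smallest conductor exponent is $2+3t/e$. Here $e$ is the tame ramification index and $t$ is the unique positive ramification break, in the lower numbering, of the extension cut out; see \cite[Ch.~2]{Bu}. In our case $e=1$. The classes $a,a',aa'$ are represented by elements $1+2c$ with $c$ a unit, because the other graded pieces of $F^*/F^{*2}$ for the filtration by higher unit groups are trivial modules. So the three quadratic extensions of $F$ in $L$ have conductor exponent $2$, and $t=1$. We get a lifting $\xi$ of conductor $2^5$. After an unramified twist, $\det\xi(2)=1$.

The two summands of $F^*/F^{*2}$ are orthogonal for the Hilbert symbol, which is Galois invariant and non-degenerate. Hence $(a,a)=(a,-1)=1$ and $(a',a')=(a',-1)=1$, and therefore $(a,a')=-1$. By Witt's criterion \cite{Witt}, $L/F$ embeds in an extension with group the quaternion group of order $8$ if and only if $(a,a')(a,-1)(a',-1)=1$. This fails, so no twist of $\xi$ takes values in $\SL_2(\C)$. Thus $\det\xi$ is not the square of a character of $G_2$. As $\Q_2^*\cong\{\pm1\}\times\Z\times\Z_2$, this means that $\det\xi(-1)=-1$.
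\end{proof}

\subsection{The forms and their number}

Choose a character $\theta$ of $\F_{p^2}^*$ of order $M$. Since $M\mid p+1$, it is trivial on $\F_p^*$ and satisfies $\theta^p=\theta^{-1}\ne\theta$. We also view $\theta$ as a tame character of $I_p$. Let $\cF$ be the set of newforms $f$ whose level has no prime factors other than $2$ and $p$, for which
\begin{equation}\label{type}
\rho_f|_{I_p}\cong\theta\oplus\theta^{-1},
\end{equation}
and which satisfy the following condition.
\begin{itemize}
\item If $\ell=2$: the weight is $2$, the character is trivial, the level is exactly divisible by $2$, and $a_2(f)=1$.
\item If $\ell$ is odd: the weight is $3$ and $\rho_f|_{G_2}\cong\xi\otimes\chi$.
\end{itemize}
In the second case the character of $f$ is unramified outside $2$ and restricts to $\det\xi$ on $G_2$. So it is the same character $\varepsilon$ for all $f\in\cF$, and its order is a power of $2$.

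\begin{proposition}\label{count}
The set $\cF$ has exactly $D$ elements.
\end{proposition}

\begin{proof}
Let $B$ be the quaternion algebra over $\Q$ ramified at $2$ and $\infty$, and let $\cO$ be the Hurwitz order. We translate the conditions on $f$ into conditions on an automorphic representation of $B^*$. For this we use the compatibility of $\rho_f$ with the local Langlands correspondence at primes other than $\ell$, see \cite{Ca}, and the Jacquet--Langlands correspondence with multiplicity one, see \cite{JaLa}. Automorphic representations are normalised to be trivial on $\R_{>0}$.

At infinity the weight prescribes a representation $W$ of $B_\infty^*/\R_{>0}\cong\mathrm{SU}(2)$. It is trivial for weight $2$, and it is the standard representation of dimension $2$ for weight $3$.

At $p$, let $\tau$ be the cuspidal representation of $\GL_2(\F_p)$ attached to $\theta$. It has dimension $p-1$ and trivial central character. Its character is $0$ on matrices with two distinct eigenvalues in $\F_p$, and it is $-\theta(y)-\theta(y^p)$ on matrices with an eigenvalue $y\notin\F_p$; see \cite[\S6]{BuHe}. Condition (\ref{type}) holds if and only if the component at $p$, restricted to $\GL_2(\Z_p)$, contains $\tau$. In that case it contains $\tau$ exactly once; see \cite{He}.

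At $2$ our conditions prescribe an irreducible representation $\Sigma$ of $B_2^*$. If $\ell=2$, the component of $f$ at $2$ is the Steinberg representation and $\Sigma$ is trivial. If $\ell$ is odd, $\Sigma$ corresponds to $\xi$. By lemma \ref{tetra}, the central elements $2$ and $-1$ then act on $\Sigma$ as $1$ and $-1$. Since the conductor exponent is $5$, the representation $\Sigma$ is induced from a character of $E^*(1+\mathfrak P^2)$, where $E\subset B_2$ is a ramified quadratic extension of $\Q_2$ and $\mathfrak P$ is the maximal ideal of $\cO_2$; see \cite[\S\S54, 56]{BuHe}. This subgroup has index $6$, and its image in $B_2^*/\Q_2^*$ is a pro-$2$ group. So $\dim\Sigma=6$, and the character of $\Sigma$ vanishes on elements of order $3$ modulo $\Q_2^*$.

It follows that $\#\cF$ is the multiplicity of the representation $V=W\otimes\Sigma\otimes\tau$ of
$$
H=B_\infty^*\times B_2^*\times\prod_{v\ne2}\cO_v^*
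$$
in the space of automorphic forms on $B^*$. (One-dimensional automorphic representations do not contain $\tau$.) The order $\cO$ has class number one, so the adelic quotient of $B^*$ is $\Delta\backslash H$ with $\Delta=\cO[1/2]^*$. The multiplicity is therefore the dimension of the space of $\Delta$-invariant linear forms on $V$. The centre $Z=\pm2^{\Z}$ of $\Delta$ acts trivially on $V$; for odd $\ell$, the element $-1$ acts as $-1$ on both $W$ and $\Sigma$. Moreover $\Delta/Z\cong S_4$. Hence
$$
\#\cF=\frac1{24}\sum_{\gamma\in\Delta/Z}\Tr W(\gamma)\,\Tr\Sigma(\gamma)\,\Tr\tau(\gamma).
$$
The identity contributes $(p-1)/24$ if $\ell=2$, and $2\cdot6\cdot(p-1)/24$ if $\ell$ is odd. This is $D$ in both cases, so it remains to show that the other terms vanish.

A non-trivial element of $\Delta/Z$ has a representative $\gamma$ with minimal polynomial $x^2+1$ or $x^2+2$ if its order is $2$, with minimal polynomial $x^2+x+1$ if its order is $3$, and with minimal polynomial $x^2-2x+2$ if its order is $4$.

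If $\ell=2$, then $p\equiv1\bmod24$. Each of these polynomials has two distinct roots in $\F_p$, so $\Tr\tau(\gamma)=0$.

Now let $\ell$ be odd. For order $2$ we have $\Tr W(\gamma)=0$, and for order $3$ we have $\Tr\Sigma(\gamma)=0$. For order $4$, the eigenvalue $y=1+\sqrt{-1}$ of $\gamma$ modulo $p$ has order $4$ in $\F_{p^2}^*/\F_p^*$. This cyclic group has order $p+1\equiv4\bmod8$, so $y$ generates its Sylow $2$-subgroup. As $\theta$ has order $4m$, the value $\theta(y)$ is a primitive fourth root of unity. Hence $\Tr\tau(\gamma)=-\theta(y)-\theta(y)^{-1}=0$.
\end{proof}

\section{Verification of the Galois group}\label{secgroup}

The representations $\ov\rho_f$ with $f\in\cF$ all have the same determinant. It is trivial if $\ell=2$ and equal to $\ov\varepsilon\,\ov\chi^2$ if $\ell$ is odd. Choose any function $\mu:G_\Q\to\ov\F_\ell^{\,*}$ whose square is this determinant, and put
$$
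t_f(g)=\Tr\ov\rho_f(g)/\mu(g).
$$
Up to sign, $t_f(g)$ depends only on the conjugacy class of the image of $g$ in $\PGL_2(\ov\F_\ell)$. Let $\F_f$ be the finite field generated by the values of $t_f$.

\begin{proposition}\label{image}
For every $f\in\cF$ the field $\F_f$ contains $\F_Q$, and the projective image of $\ov\rho_f$ is conjugate to $\PSL_2(\F_f)$.
\end{proposition}

\begin{proof}
Let $g_p\in I_p$ map to a generator of the cyclic group $\ov\rho_f(I_p)$. Then $t_f(g_p)=\pm(z+z^{-1})$ with $z\in\ov\F_\ell^{\,*}$ of order $M$. By lemma \ref{field} this value lies in $\F_Q$, and for $\ell=2$ it generates $\F_Q$. For odd $\ell$, the element $\zeta=-z^2$ has order $m$ and $t_f(g_p)^2=2-\zeta-\zeta^{-1}$. So in both cases
\begin{equation}\label{gen}
\F_\ell\big(t_f(g_p)\big)=\F_\ell\big(t_f(g_p)^2\big)=\F_Q.
\end{equation}
In particular $\F_Q\subset\F_f$.

Let $G$ be the projective image. By Dickson's theorem (see \cite[Thm.~2.47]{DDT}), a finite subgroup of $\PGL_2(\ov\F_\ell)$ fixes a point of $\PP^1$, or is dihedral, or is isomorphic to $A_4$, $S_4$ or $A_5$, or is conjugate to $\PSL_2(\F)$ or $\PGL_2(\F)$ for a finite field $\F$. The characters $\ov\theta$ and $\ov\theta{}^{-1}$ of $I_p$ are distinct, and Frobenius interchanges them. So $\ov\rho_f|_{G_p}$ is irreducible and $G$ has no fixed point. The image of $g_p$ in $G$ has order at least $m>5$, which excludes $A_4$, $S_4$ and $A_5$.

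Suppose that $\ell=2$ and that $G$ is dihedral. Its cyclic subgroup of index $2$ defines a quadratic field. This field is unramified outside $2$, because the image of $I_p$ has odd order. It is therefore contained in $\Q(\zeta_8)$, and $p$ splits in it. Then the projective image of $G_p$ is cyclic, contradicting irreducibility. Since $\PGL_2(\F)=\PSL_2(\F)$ in characteristic $2$, the group $G$ is conjugate to some $\PSL_2(\F)$.

Now let $\ell$ be odd. On a finite subgroup of $\PGL_2(\ov\Z_\ell)$ the kernel of reduction is a normal $\ell$-subgroup. The group $A_4$ has no such subgroup other than the trivial one, so the image of $G_2$ in $G$ is isomorphic to $A_4$. Thus $G$ is not dihedral.

Suppose, after conjugation, that $G=\PGL_2(\F)$, and let $E$ be the quadratic field defined by the subgroup $\PSL_2(\F)$. If $A\in\GL_2(\F)$ represents the image of $g$, then $t_f(g)^2=(\Tr A)^2/\det A$. So $t_f(g)^2\in\F$ for all $g$, and
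\begin{equation}\label{crit}
t_f(g)\in\F^*\quad\Longrightarrow\quad g\text{ acts trivially on }E.
\end{equation}
By (\ref{gen}) we get $\F_Q\subset\F$ and $t_f(g_p)\in\F^*$. Hence $E$ is unramified at $p$. The prime $2$ splits in $E$, since $A_4$ has no subgroup of index $2$. So $E$ is the quadratic subfield of $\Q(\zeta_\ell)$, and $\ell\equiv\pm1\bmod8$. In particular $\ell\ge7$.

Choose $g\in I_\ell$ on which a fundamental character of level $2$ takes a value $y$ generating $\F_{\ell^2}^*$. Then $\ov\chi(g)=y^{\ell+1}$ generates $\F_\ell^*$, so $g$ acts non-trivially on $E$. The form $f$ has weight $3\le\ell+1$ and level prime to $\ell$. By the theorems of Deligne and Fontaine (see \cite[Thms.~2.5 and 2.6]{Ed}), the eigenvalues of $\ov\rho_f(g)$ are therefore $y^{2(\ell+1)},1$ or $y^2,y^{2\ell}$. So $t_f(g)=\pm(z+z^{-1})$, with $z$ of order $\ell-1$ or $\ell+1$. This value lies in $\F_\ell$, and it is non-zero because $z$ does not have order $4$. This contradicts (\ref{crit}).

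Thus in all cases $G$ is conjugate to $\PSL_2(\F)$ for some $\F$. Up to sign, the values of $t_f$ are then the traces of the elements of $\SL_2(\F)$. Hence $\F=\F_f$.
\end{proof}

\section{Which exponents occur?}\label{secexp}

Proposition \ref{image} bounds $\F_f$ from below. We first use proposition \ref{count} to bound it from above, and then we let the pair $(m,p)$ vary.

\subsection{A permutation of the forms}

\begin{proposition}\label{cycle}
Let $(m,p)$ be admissible and let $r$ be a prime not dividing $D$. Then there is a positive integer $k'\le D$, prime to $r$, such that $jk'\in K(q)$.
\end{proposition}

\begin{proof}
Choose $\sigma\in\Gal(\ov\Q_\ell/\Q_\ell)$ inducing $y\mapsto y^Q$ on $\ov\F_\ell$. It raises each root of unity of order prime to $\ell$ to the power $Q$. Applying $\sigma$ to the coefficients of a newform $f$ gives a newform $\sigma f$ of the same weight and level, with $\rho_{\sigma f}\cong\sigma\circ\rho_f$. For $f\in\cF$, put $\phi(f)=\sigma f$ if $\ell=2$. If $\ell$ is odd, let $\phi(f)$ be the newform attached to the twist of $\sigma f$ by $\varepsilon^{(1-Q)/2}$.

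We claim that $\phi(f)\in\cF$. Its level is again supported at $2$ and $p$. Condition (\ref{type}) is preserved, because $\sigma\circ\theta=\theta^{\pm1}$ by lemma \ref{field} and the twist is unramified at $p$. For $\ell=2$ the remaining conditions are clearly preserved.

For odd $\ell$ we have to check that $(\sigma\circ\xi)\otimes(\det\xi)^{(1-Q)/2}\cong\xi$. Let $g\in G_2$ and choose $z$ with $z^2=\det\xi(g)$. This $z$ is a root of unity of $2$-power order. The matrix $z^{-1}\xi(g)$ lies in a binary tetrahedral group, so $\Tr\xi(g)=cz$ with $c\in\{0,\pm1,\pm2\}$. Hence
$$
\sigma(\Tr\xi(g))\,\det\xi(g)^{(1-Q)/2}=cz^Qz^{1-Q}=\Tr\xi(g),
$$
which proves the claim. The map $\phi$ is injective, so it is a permutation of $\cF$.

Next we have
\begin{equation}\label{frob}
t_{\phi(f)}=t_f^{\,Q}.
\end{equation}
For $\ell=2$ this is clear, as $\mu=1$. For odd $\ell$, the relation $\ov\chi^{\,1-Q}=1$ gives $\mu^{1-Q}=\ov\varepsilon^{\,(1-Q)/2}$. So $\Tr\ov\rho_{\phi(f)}=(\Tr\ov\rho_f)^Q\mu^{1-Q}$, which is (\ref{frob}).

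By proposition \ref{count}, the lengths of the cycles of $\phi$ add up to $D$. So some cycle has a length $c\le D$ that is prime to $r$. For $f$ in this cycle, (\ref{frob}) shows that $\F_f\subset\F_{Q^c}$. By proposition \ref{image} we have $\F_f=\F_{Q^{k'}}$ with $k'\mid c$. The projective representation attached to $f$ then cuts out a field with Galois group $\PSL_2(\F_{q^{jk'}})$, unramified outside $2\ell p$. This group acts faithfully and transitively on the projective line. The required polynomial is the minimal polynomial of a primitive element of the fixed field of a point stabiliser.
\end{proof}

Fix the prime $r$. Let $\cA$ be the set of primes $p\ne\ell$ with $p\equiv-1\bmod m_0$ that satisfy the following congruences.
\begin{itemize}
\item If $\ell=2$: $p\equiv25\bmod144$, and also $p\equiv-1\bmod r$ if $r\ge5$.
\item If $\ell$ is odd: $p\equiv3\bmod8$, and also $p\equiv-1\bmod r$ if $r\ge3$.
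\end{itemize}
Since $m_0$ is prime to $6$, these congruences define one invertible residue class. For $p\in\cA$ the pair $(m_0,p)$ is admissible and $r\nmid D$. As $j=1$ for this pair, we already see that $K(q)$ contains an integer prime to $r$.

\subsection{Choice of the auxiliary primes}

To get many elements of $K(q)$ we need many different values of $j$. For a prime $s\ne\ell$, let $h(s)$ be the order of $b$ modulo $s$. Extend $h$ to a completely multiplicative function on the positive integers prime to $\ell$, so that $h(u)\le u$. Densities of sets of primes are taken relative to the set of all primes.

Suppose that $\alpha,\beta\in(0,1)$ satisfy
\begin{equation}\label{hyp}
\begin{array}{l}
h(s)\ge s^\alpha\text{ for all primes $s$ outside a set $\cE$ of density zero,}\\[2pt]
h(s)\ge s^\beta\text{ for all primes $s$ in a set $\cS$ of positive lower density.}
\end{array}
\end{equation}
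We treat two cases together. In the \emph{restricted case} we put $\lambda=\beta/2$. In the \emph{unrestricted case} we assume $\alpha+\beta\ge1$ and put $\lambda=(\alpha+\beta)/2$.

\begin{lemma}\label{primes}
Let $0<\eta<1/4$. There are $c,\delta>0$ such that, for all large $Y$, at least $cY/\log Y$ primes $p\le Y$ in $\cA$ have the following property. The integer $p+1$ has a divisor $u$, all of whose prime factors exceed $Y^\delta$, with
\begin{equation}\label{hu}
Y^{\lambda-2\eta}\le h(u)\le Y^{\lambda+2\eta}.
\end{equation}
In the restricted case we can also require that all prime factors of $u$ lie in $\cS$.
\end{lemma}

\begin{proof}
Fix an integer $J\ge1/\eta$. We will take $\delta<(1-2\eta)/(2J)$. Consider the products $v$ of $J$ distinct primes of $\cS$ from the interval $(Y^{(1-2\eta)/(2J)},Y^{(1-\eta)/(2J)}]$. They satisfy
$$
Y^{1/2-\eta}<v\le Y^{1/2-\eta/2},
$$
and $h(s)\le Y^\eta$ for each prime $s\mid v$. By partial summation, the sum of $1/s$ over the primes of $\cS$ in the interval is bounded below by a positive constant. Hence $\sum_v1/\varphi(v)\gg1$. The Bombieri--Vinogradov theorem (see \cite[Thm.~17.1]{IwKo}) now gives
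$$
\sum_v\#\{p\in\cA:\ Y/2<p\le Y,\ v\mid p+1\}\gg Y/\log Y.
$$
Each $p$ is counted a bounded number of times, since $p+1$ has a bounded number of prime factors in the interval. So there is a $c>0$ such that, for all large $Y$, at least $2cY/\log Y$ primes $p\in\cA\cap(Y/2,Y]$ have $p+1$ divisible by some $v$. We consider only these primes, and fix one $v$ for each.

In the restricted case we start with $u=v$, for which $h(u)\ge Y^{\lambda-\eta}$. We remove the prime factors one at a time, for as long as $h(u)>Y^{\lambda+2\eta}$. Each step divides $h(u)$ by at most $Y^\eta$, so the final $u$ satisfies (\ref{hu}).

In the unrestricted case we first discard three sets of primes $p\le Y$. Let $0<\kappa<1/2$. The implied constants in (i) and (ii) are absolute, once $Y$ is large in terms of $\kappa$ and $\delta$.
\begin{itemize}
\item[(i)] The primes for which $p+1=as$ with a prime $s>Y^{1-\kappa}$. For each $a\le2Y^\kappa$ there are $O(Y/(\varphi(a)\log^2Y))$ of these, by the upper bound sieve for the pair $s$, $as-1$; see \cite[Thm.~3.12]{HaRi}. The total is $O(\kappa Y/\log Y)$.
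\item[(ii)] The primes for which the part of $p+1$ composed of primes $s\le Y^\delta$ exceeds $Y^\eta$. The sum of the logarithms of these parts over all $p\le Y$ is
$$
\sum_{s\le Y^\delta}\sum_{i\ge1}\pi(Y;s^i,-1)\log s=O(\delta Y).
$$
Here we use the Brun--Titchmarsh inequality for $s^i\le\sqrt Y$. The other terms contribute $O(Y^{1/2+\delta})$ by the trivial bound $(Y+1)/s^i$. So there are $O(\delta\eta^{-1}Y/\log Y)$ such primes.
\item[(iii)] The primes for which $p+1$ has a prime factor $s\in\cE$ with $Y^\delta<s\le Y^{1-\kappa}$. The sum of $1/s$ over such $s$ tends to $0$, as $\cE$ has density zero. By the Brun--Titchmarsh inequality there are $o(Y/\log Y)$ such primes.
\end{itemize}
If $\kappa$ and $\delta$ are small enough, at least $cY/\log Y$ of our primes remain.

For a remaining prime $p$, let $u_0$ be the part of $p+1$ composed of primes exceeding $Y^\delta$. Then $v\mid u_0$, no prime factor of $u_0$ lies in $\cE$, and $u_0\ge Y^{1-\eta}/2$. So $u_0/v\ge Y^{1/2-\eta}$ for large $Y$. It follows that
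$$
h(u_0)\ge v^\beta(u_0/v)^\alpha\ge Y^{\lambda-2\eta}
\qquad\text{and}\qquad
h(u_0/v)\le(Y+1)/v\le Y^{1/2+2\eta}\le Y^{\lambda+2\eta}.
$$
We start with $u=u_0$ and remove the prime factors of $v$ one at a time, for as long as $h(u)>Y^{\lambda+2\eta}$. As before, the final $u$ satisfies (\ref{hu}).
\end{proof}

\subsection{Counting the exponents}

\begin{proposition}\label{many}
Assume (\ref{hyp}). Then $K(q)\cap[1,X]$ has at least $X^{\lambda/(1+\lambda)-o(1)}$ elements as $X\to\infty$. In the restricted case, if $r\nmid h(s)$ for all $s\in\cS$, the same bound holds for the elements prime to $r$.
\end{proposition}

\begin{proof}
Fix a small $\eta>0$ and define $Y$ by $X=Y^{1+\lambda+2\eta}$. For each prime $p$ of lemma \ref{primes} choose a divisor $u$ as in that lemma, and let $m$ be the product of $m_0$ and the distinct primes dividing $u$. For large $Y$ these primes exceed $6\ell m_0$, so $(m,p)$ is admissible. As $b\equiv1\bmod m_0$, the order $j$ is the least common multiple of the $h(s)$ for the primes $s\mid u$. In particular $j\le h(u)$. Proposition \ref{cycle} gives an element $k(p)=jk'$ of $K(q)$ with
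$$
k(p)\le h(u)\,Y\le X
\qquad\text{and}\qquad
h(s)\mid k(p)\ \text{ for all primes }s\mid u.
$$
Under the additional assumption in the restricted case, both $j$ and $k'$ are prime to $r$.

It remains to bound the number of $p$ for which $k(p)$ takes a given value $k\le X$. Let $d(k)$ be the number of divisors of $k$. Since $s\equiv1\bmod h(s)$, we have
$$
T:=\sum_{\substack{s\le Y+1\text{ prime}\\ h(s)\mid k}}\frac{h(s)}s
\ \le\ \sum_{e\mid k}\ \sum_{1\le i\le Y}\frac e{ie+1}
\ \le\ d(k)(1+\log Y)=Y^{o(1)},
$$
uniformly in $k$. Each $u$ has at most $2/\delta$ prime factors, counted with multiplicity. So the sum of $h(u)/u$ over the distinct $u$ that belong to primes with $k(p)=k$ is at most $(1+T)^{2/\delta}=Y^{o(1)}$. A given $u$ divides $p+1$ for at most $(Y+1)/u$ primes $p\le Y$. By (\ref{hu}), the number of $p$ with $k(p)=k$ is therefore at most
$$
\sum_u\frac{Y+1}u\ \le\ \frac{Y+1}{Y^{\lambda-2\eta}}\sum_u\frac{h(u)}u\ \le\ Y^{1-\lambda+2\eta+o(1)}.
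$$
There are at least $cY/\log Y$ primes $p$, so $k(p)$ takes at least $Y^{\lambda-2\eta-o(1)}$ values. Since $\eta$ can be taken arbitrarily small, the proposition follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
We have to supply $\alpha$, $\beta$ and $\cS$. The primes with $h(s)\le N$ divide $\prod_{e\le N}(b^e-1)$, so there are $O(N^2)$ of them. Hence the first condition of (\ref{hyp}) holds for every $\alpha<1/2$.

We also use two known results on the order of a fixed integer greater than $1$ modulo a prime $s$. First, this order exceeds $s^{0.677}$ for a positive proportion of the primes. This is deduced in \cite[\S4]{KuPo} from a theorem of Baker and Harman \cite{BaHa}. Second, under GRH and for any fixed $\alpha<1$, it exceeds $s^\alpha$ outside a set of primes of density zero; see \cite[\S5]{KuPo}. Now $h(s)$ is at least half the order of $q$ modulo $s$. So in (\ref{hyp}) we may take any $\beta<0.677$, and under GRH any $\alpha<1$.

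For (b), apply the unrestricted case of proposition \ref{many} with $\alpha=0.4995$ and $\beta=0.6765$. Then $\lambda=0.588$ and $\lambda/(1+\lambda)>0.3702$. Under GRH we take $\alpha=\beta$ close to $1$, and then $\lambda/(1+\lambda)$ is as close to $1/2$ as we like.

For (a), we note that the primes $s$ with $r\nmid h(s)$ have positive lower density. If $r$ is odd, they include all $s\ne\ell$ with $s\not\equiv1\bmod r$. If $r=2$, they include all $s\equiv3\bmod4$ modulo which $b$ is a non-zero square. These have positive density because $-b$ is not a square: it is either negative or congruent to $3$ modulo $4$. Let $\cS$ consist of the primes outside $\cE$ with $r\nmid h(s)$, and put $\beta=\alpha$. The restricted case of proposition \ref{many} gives the exponent $\alpha/(2+\alpha)$. This tends to $1/5$ as $\alpha\to1/2$, and to $1/3$ as $\alpha\to1$. This proves (a) and the rest of (c).
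\end{proof}

The only property of the permutation $\phi$ that we used, besides (\ref{frob}), is that its cycle lengths add up to $D$. This cannot by itself produce a cycle of length prime to two given primes, let alone a fixed point. To realise $\PSL_2(\F_q)$ itself in this way one would need a form with $\F_f=\F_q$ for at least one admissible pair $(m_0,p)$, and we do not know how to show that there is one.

\end{document}
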